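\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb{C}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Nikishin systems on star-like sets:\\ A short proof of the ratio asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
L\'opez-Garc\'ia and L\'opez Lagomasino proved that the ratios of consecutive multiple orthogonal polynomials of a Nikishin system on star-like sets have periodic limits, as do the ratios of the functions of the second kind and the recurrence coefficients. In a second paper they computed these limits by means of conformal mappings of a Riemann surface of genus zero. We obtain the existence and the values of the limits by a single short argument. The recurrence relation produces quotients that omit two values, so Montel's theorem applies, and three identities show that the limits of these quotients continue one another across the cuts of the surface. Interlacing of zeros, Szeg\H{o} functions and boundary value problems are not needed.
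\end{abstract}

\section{Introduction and statement of main results}

By a theorem of Rakhmanov \cite{Rak2}, if a measure on an interval has positive derivative almost everywhere, then the ratios of its consecutive orthogonal polynomials converge to a conformal mapping. Aptekarev, L\'opez Lagomasino and Rocha \cite{ALR} extended this to the multiple orthogonal polynomials of Nikishin systems \cite{Nik} on the real line.

For Nikishin systems on star-like sets, the case of two measures was treated in \cite{Lop}, and the algebraic theory for $p$ measures in \cite{LopMin}. L\'opez-Garc\'ia and L\'opez Lagomasino showed in \cite{LL1} that the ratios have limits of period $p(p+1)$, and they identified the limits in \cite{LL2}. The purpose of this note is to prove the two main theorems of \cite{LL2}, including the existence of the limits, without using any result of \cite{ALR,LL1,LL2}. The recent papers \cite{CY,LVA} study recurrences of the same form in the other direction: there the behavior of the coefficients is a hypothesis, while here it has to be deduced from the measures.

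Fix an integer $p\ge2$. Let $\Delta_0,\dots,\Delta_{p-1}$ be non-degenerate compact intervals, with $\Delta_k\subset[0,\infty)$ for even $k$ and $\Delta_k\subset(-\infty,0]$ for odd $k$, and suppose that consecutive intervals are disjoint. Put $\Delta_{-1}=\Delta_p=\emptyset$ and
\[
\Gamma_k:=\{z\in\C:z^{p+1}\in\Delta_k\}.
\]
For $0\le k\le p-1$, let $\sigma_k$ be a finite positive measure on $\Gamma_k$ that has infinite support and is invariant under the rotation by $2\pi/(p+1)$. Write $\widehat\mu(z):=\int (z-t)^{-1}d\mu(t)$, and set
\[
s_{k,k}:=\sigma_k,\qquad ds_{k,j}:=\widehat s_{k+1,j}\,d\sigma_k,\quad k<j\le p-1.
\]
The measures $s_{0,0},\dots,s_{0,p-1}$ form the Nikishin system generated by $\sigma_0,\dots,\sigma_{p-1}$.

\begin{definition}
Given $n\ge0$, put $n_k:=\lfloor (n-k)/p\rfloor+1$ for $1\le k\le p$. We denote by $Q_n$ the monic polynomial of least degree such that
\[
\int z^i\,Q_n(z)\,ds_{0,j}(z)=0,\qquad 0\le i<n_{j+1},\quad 0\le j\le p-1.
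\]
\end{definition}

It is shown in \cite[Propositions 2.16 and 3.1, Theorem 3.5]{LopMin} that $Q_n(z)=z^n$ for $n\le p$ and
\begin{equation}\label{eq:rec}
zQ_n(z)=Q_{n+1}(z)+a_nQ_{n-p}(z),\qquad a_n>0,\quad n\ge p.
\end{equation}
This relation, which is needed to state the results, is the only fact about Nikishin systems that we quote without proof.

\begin{definition}
The functions of the second kind are $\Psi_{n,0}:=Q_n$ and
\[
\Psi_{n,k+1}(z):=\int\frac{\Psi_{n,k}(t)}{z-t}\,d\sigma_k(t),\qquad 0\le k\le p-1.
\]
\end{definition}

Take the sheets $\RS_k:=\overline\C\setminus(\Delta_{k-1}\cup\Delta_k)$, $0\le k\le p$, and join $\RS_k$ to $\RS_{k+1}$ crosswise along $\Delta_k$. The result is a compact Riemann surface $\RS$ of genus zero. We write $x^{(k)}$ for the point over $x$ on the $k$th sheet. If $0\in\Delta_k$, then $0$ is an end point of $\Delta_k$, and $0^{(k)}=0^{(k+1)}$ denotes the corresponding branch point.

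For $1\le l\le p$, let $\varphi^{(l)}$ be a conformal mapping of $\RS$ onto $\overline\C$ with its zero at $\infty^{(0)}$ and its pole at $\infty^{(l)}$, and put
\[
\varphi^{(l)}_k(x):=\varphi^{(l)}(x^{(k)}),\qquad \omega_l:=\lim_{x\to\infty}x\,\varphi_0^{(l)}(x).
\]
In \cite{LL2} the free constant factor is fixed by requiring $\omega_l>0$ and $\prod_k\varphi_k^{(l)}\equiv\pm1$. Only the quotient $\varphi^{(l)}/\omega_l$ enters the results. Finally, to each $\rho\in\mathbb Z$ we attach the integers $\kappa=\kappa(\rho)$ and $l=l(\rho)$ given by
\[
\kappa\equiv\rho+1 \pmod{p+1},\quad 0\le\kappa\le p,\qquad\quad l\equiv\rho+1\pmod p,\quad 1\le l\le p.
\]

The next two statements are the main results of \cite{LL2}.

\begin{theorem}\label{thm:1}
Suppose that $\sigma_k'>0$ a.e.\ on $\Gamma_k$, with respect to arc length, for $0\le k\le p-1$. Then, for every $\rho\in\mathbb Z$, the coefficients $a_n$ have a finite limit $a^{(\rho)}$ as $n\to\infty$ with $n\equiv\rho \pmod{p(p+1)}$. Along the same indices, and with $l=l(\rho)$, the following limits hold locally uniformly.
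\begin{itemize}
\item[1)] In $\C\setminus(\Gamma_0\cup\{0\})$, and in all of $\C\setminus\Gamma_0$ when $\rho\not\equiv p\pmod{p+1}$,
\[
\frac{Q_{n+1}(z)}{Q_n(z)}\longrightarrow\frac{z}{1+a^{(\rho)}\,\omega_l^{-1}\,\varphi_0^{(l)}(z^{p+1})}.
\]
\item[2)] For $1\le k\le p$, in $\C\setminus(\Gamma_{k-1}\cup\Gamma_k\cup\{0\})$,
\[
\frac{\Psi_{n+1,k}(z)}{\Psi_{n,k}(z)}\longrightarrow\frac{z}{1+a^{(\rho)}\,\omega_l^{-1}\,\varphi_k^{(l)}(z^{p+1})}.
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:2}
Under the same hypothesis, for every $\rho\in\mathbb Z$:
\begin{itemize}
\item[1)] $a^{(\rho)}>0$.
\item[2)] The numbers $a^{(\rho+m(p+1))}$, $0\le m\le p-1$, are pairwise different.
\item[3)] $\sum_{i=\rho}^{\rho+p-1}a^{(i)}=\sum_{i=\rho+p+1}^{\rho+2p}a^{(i)}$.
\item[4)] $a^{(\rho)}=-\omega_l/\varphi^{(l)}_\kappa(0)$, where $\kappa=\kappa(\rho)$ and $l=l(\rho)$.
\item[5)] If $0\in\Delta_{\kappa(\rho)}$, then $a^{(\rho-p)}=a^{(\rho)}$. If none of the intervals $\Delta_k$ contains $0$, then the numbers $a^{(\rho+mp)}$, $0\le m\le p$, are pairwise different.
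\end{itemize}
\end{theorem}

The proof in \cite{LL1,LL2} follows the plan of \cite{ALR}. Interlacing of zeros gives compactness. Ratio and relative asymptotics for varying measures then express the limits through Szeg\H{o} functions and lead to a system of boundary value equations. Products of $p+1$ solutions are identified by a uniqueness lemma from \cite{ALR}, and the single factors are recovered after an analysis of signs, of normalizing constants and of the behavior at the origin.

We work instead with the quotient $a_n\Psi_{n-p,k}/\Psi_{n+1,k}$. Away from the stars and the origin it omits $0$ and, by the recurrence, also $-1$, so compactness comes from Montel's theorem. The three identities \eqref{eq:A}--\eqref{eq:C} show that its limits for $k=0,\dots,p$ are the branches of one meromorphic function on $\RS$, which Liouville's theorem identifies. To our knowledge this argument is new. The only asymptotic information it needs is the weak convergence of squared orthonormal polynomials to the arcsine distribution.

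Section~2 contains the preliminary material, which is known in substance but is proved here. Section~3 contains the new argument, and Section~4 deduces the two theorems. The weak convergence result, also known, is proved in the Appendix.

\section{Auxiliary results}

The first two lemmas are versions of results of \cite{LopMin}; for the method on the real line see \cite{GRS}. We factor out powers of $z$ slightly different from those in \cite{LopMin}, which shortens the counting. In this section $n\ge p$.

\subsection{Reduction to the real line}

Let $e_{n,k}\in\{0,\dots,p\}$ be the remainder of $n-k$ modulo $p+1$, and let $\sigma_k^*$ be the image of $\sigma_k$ under $z\mapsto z^{p+1}$. Define
\[
d\sigma_{n,k}(\tau):=\begin{cases}d\sigma_k^*(\tau),&e_{n,k}=0,\\ \tau\,d\sigma_k^*(\tau),&e_{n,k}\ne0,\end{cases}
\qquad\quad
d_{n,k}:=\Big\lfloor\frac{n-k}{p}\Big\rfloor-\Big\lfloor\frac{n-k}{p+1}\Big\rfloor\ge0 .
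\]
The measure $\sigma_{n,k}$ has constant sign on $\Delta_k$. Since $\sum_{k=1}^p\lfloor\frac{n-k}{p}\rfloor$ and $\sum_{k=0}^p\lfloor\frac{n-k}{p+1}\rfloor$ both equal $n-p$,
\begin{equation}\label{eq:sum}
d_{n,1}+\dots+d_{n,p}=\lfloor n/(p+1)\rfloor .
\end{equation}

\begin{lemma}\label{lem:red}
For $0\le k\le p$ we have $\Psi_{n,k}(z)=z^{e_{n,k}}f_{n,k}(z^{p+1})$, where $f_{n,0}$ is a real monic polynomial of degree $\lfloor n/(p+1)\rfloor$ and
\begin{equation}\label{eq:f}
f_{n,k+1}(x)=\int\frac{f_{n,k}(\tau)}{x-\tau}\,d\sigma_{n,k}(\tau),\qquad 0\le k\le p-1.
\end{equation}
Moreover, $f_{n,k}(x)=O(x^{-d_{n,k}-1})$ at infinity for $k\ge1$, and
\begin{equation}\label{eq:recPsi}
z\Psi_{n,k}(z)=\Psi_{n+1,k}(z)+a_n\Psi_{n-p,k}(z),\qquad 0\le k\le p.
\end{equation}
\end{lemma}

\begin{proof}
The form of $\Psi_{n,0}$ follows from \eqref{eq:rec}. To pass from $k$ to $k+1$, insert
\[
\frac1{z-t}=\sum_{j=0}^p\frac{z^{p-j}t^j}{z^{p+1}-t^{p+1}}
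\]
in the definition of $\Psi_{n,k+1}$. By rotation invariance only the term with $j+e_{n,k}\equiv0\pmod{p+1}$ survives, and it gives \eqref{eq:f}.

Next, we have
\begin{equation}\label{eq:orth}
\int z^i\,\Psi_{n,k}\,ds_{k,j}=0,\qquad 0\le i<n_{j+1},\quad k\le j\le p-1 .
\end{equation}
This holds for $k=0$ by definition. It passes from $k$ to $k+1$ because
\[
\int z^i\,\Psi_{n,k+1}\,ds_{k+1,j}=\int\Psi_{n,k}(t)\Big(\int\frac{z^i-t^i}{z-t}\,ds_{k+1,j}(z)\Big)d\sigma_k(t)-\int t^i\,\Psi_{n,k}\,ds_{k,j},
\]
and the inner integral is a polynomial of degree less than $n_{j+1}\le n_{k+1}$. In particular $\int\Psi_{n,k}\,d\sigma_k=0$. Hence $z\Psi_{n,k+1}(z)$ is the Cauchy transform of $t\Psi_{n,k}(t)\,d\sigma_k(t)$, and \eqref{eq:recPsi} follows from \eqref{eq:rec} by induction.

For $k\ge1$, \eqref{eq:orth} also gives $\Psi_{n,k}(z)=O(z^{-n_k-1})$. From $n-k\ge p(n_k-1)$ we get $n_k+1+e_{n,k}>(p+1)d_{n,k}$. Thus $f_{n,k}$ vanishes at infinity to an order greater than $d_{n,k}$.
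\end{proof}

\subsection{The polynomials $P_{n,k}$}

We shall use the following remark twice. If $\mu$ is a measure on an interval $\Delta$ and $g$ is holomorphic near $\Delta$, then
\begin{equation}\label{eq:comm}
g(x)\widehat\mu(x)-\widehat{g\mu}(x)=\int\frac{g(x)-g(\tau)}{x-\tau}\,d\mu(\tau)\quad\text{is holomorphic near }\Delta .
\end{equation}

\begin{lemma}\label{lem:zeros}
For $0\le k\le p$, the function $f_{n,k}$ has exactly $\sum_{j=k+1}^pd_{n,j}$ zeros in $\C\setminus\Delta_{k-1}$, and they all lie in $\Delta_k$. Let $P_{n,k}$ be the monic polynomial with these zeros, $P_{n,-1}:=1$, and $H_{n,k}:=P_{n,k-1}f_{n,k}/P_{n,k}$. For $k\le p-1$, $P_{n,k}$ is orthogonal to all polynomials of lower degree with respect to the measure of constant sign
\[
d\mu_{n,k}:=\frac{H_{n,k}\,d\sigma_{n,k}}{P_{n,k-1}P_{n,k+1}} .
\]
If $\nu_{n,k}$ denotes the probability measure proportional to $P_{n,k}^2\,d\mu_{n,k}$, then
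\begin{equation}\label{eq:H}
H_{n,k+1}=c_{n,k}\,\widehat\nu_{n,k}\quad\text{with a constant }c_{n,k}\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:f} and induction, $f_{n,k}$ is holomorphic in $\C\setminus\Delta_{k-1}$, real on the real axis, and not identically zero. Let $k\le p-1$, and let $T$ be a real polynomial without zeros on $\Delta_k$ such that $f_{n,k+1}/T$ is holomorphic off $\Delta_k$. For every polynomial $q$ with $\deg q\le\deg T+d_{n,k+1}$,
\begin{equation}\label{eq:qT}
\frac{q(x)f_{n,k+1}(x)}{T(x)}=\int\frac{q(\tau)f_{n,k}(\tau)}{T(\tau)}\,\frac{d\sigma_{n,k}(\tau)}{x-\tau},
\end{equation}
since the difference of the two sides is entire by \eqref{eq:comm} and vanishes at infinity. If $\deg q<\deg T+d_{n,k+1}$, the left side is $O(x^{-2})$, so that
\begin{equation}\label{eq:qT0}
\int q\,f_{n,k}\,\frac{d\sigma_{n,k}}{T}=0 .
\end{equation}
Therefore $f_{n,k}$ changes sign at least $\deg T+d_{n,k+1}$ times on $\Delta_k$.

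Let $N_k\le\infty$ be the number of zeros of $f_{n,k}$ in $\C\setminus\Delta_{k-1}$, with multiplicities, and let $N_k'$ be its number of sign changes on $\Delta_k$. We have shown that $N_k\ge N_k'\ge N_{k+1}+d_{n,k+1}$. Since $N_0=\lfloor n/(p+1)\rfloor$, \eqref{eq:sum} forces $N_p=0$ and equality throughout. This proves the first assertion. Now take $T=P_{n,k+1}$. Then \eqref{eq:qT0} is the stated orthogonality, and \eqref{eq:qT} with $q=P_{n,k}$ is \eqref{eq:H}.
\end{proof}

It follows from \eqref{eq:H} that, for $k\ge1$, the zero of $f_{n,k}$ at infinity has order exactly $d_{n,k}+1$.

\subsection{Weak convergence}

The next lemma is a form of Rakhmanov's theorem for varying measures; see \cite{Lag,CL} for results of this kind under more general assumptions. It concerns ordinary orthogonal polynomials on one interval, and its proof is in the Appendix.

\begin{lemma}\label{lem:weak}
Let $\mu$ be a finite positive measure on a compact interval $\Delta$, with $\mu'>0$ a.e.\ on $\Delta$. Let $h_n$ be positive continuous functions that converge uniformly on $\Delta$ to a positive function. Let $T_n$ be real polynomials with all their zeros in a fixed compact subset of $\mathbb R\setminus\Delta$, and $r_n$ integers, such that $2r_n+1\ge\deg T_n\to\infty$. If $q_n$ is the orthonormal polynomial of degree $r_n$ for $d\mu_n:=h_n\,d\mu/|T_n|$, then $q_n^2\,d\mu_n$ converges weakly to the arcsine distribution of $\Delta$.
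\end{lemma}

If $\Delta_k=[\alpha,\beta]$, let $w_k(x):=\sqrt{(x-\alpha)(x-\beta)}$, where the branch is holomorphic off $\Delta_k$ and $w_k(x)\sim x$ at infinity. The Cauchy transform of the arcsine distribution of $\Delta_k$ is $1/w_k$. From now on the hypothesis of Theorem~\ref{thm:1} is in force.

\begin{corollary}\label{cor:nu}
For $0\le k\le p-1$, $\widehat\nu_{n,k}\to1/w_k$ locally uniformly in $\C\setminus\Delta_k$ as $n\to\infty$.
\end{corollary}

\begin{proof}
We use induction on $k$. Apply Lemma~\ref{lem:weak} with $r_n=\deg P_{n,k}$, $T_n=P_{n,k-1}P_{n,k+1}$ and $\mu=|\sigma_{n,k}|$, treating separately the two values that this measure takes as $n$ varies. Since $p\ge2$, $\deg T_n\to\infty$. For $k=0$ we have $h_n=1$ and $\deg T_n\le r_n$. For $k\ge1$ we have $\deg T_n-2r_n=d_{n,k}-d_{n,k+1}\le1$, and by \eqref{eq:H} we may take $h_n=|\widehat\nu_{n,k-1}|$, which tends to $1/|w_{k-1}|$ uniformly on $\Delta_k$.
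\end{proof}

\section{A normal family and its limit on the Riemann surface}

\subsection{The quotients $\Phi_{n,k}$}

Fix $\rho$, and with it $\kappa$ and $l$. In this section $n\ge2p$ and $n\equiv\rho\pmod{p(p+1)}$, and $\delta_{j,k}$ is the Kronecker symbol. For $0\le k\le p$ put
\[
\Phi_{n,k}:=a_n\,\frac{f_{n-p,k}}{f_{n+1,k}}\qquad\text{in }\ \Omega_k:=\C\setminus(\Delta_{k-1}\cup\Delta_k).
\]
We have $e_{n-p,k}=e_{n+1,k}$, and this number is $0$ exactly when $k=\kappa$. Hence \eqref{eq:recPsi} gives
\begin{equation}\label{eq:1+}
1+\Phi_{n,k}(x)=\frac{z\Psi_{n,k}(z)}{\Psi_{n+1,k}(z)}=x^{\delta_{k,\kappa}}\,\frac{f_{n,k}(x)}{f_{n+1,k}(x)},\qquad x=z^{p+1}.
\end{equation}
By Lemma~\ref{lem:zeros}, $\Phi_{n,k}$ is holomorphic in $\Omega_k$ and \emph{omits the values $0$ and $-1$} in the domain $\Omega_k\setminus\{0\}$. Also, $d_{n+1,k}-d_{n-p,k}=\delta_{k,l}$ for $1\le k\le p$, so at infinity
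\begin{equation}\label{eq:inf}
\Phi_{n,0}(x)=\frac{a_n}{x}+O(x^{-2}),\qquad \Phi_{n,k}(x)=O(x^{\delta_{k,l}}),\quad 1\le k\le p.
\end{equation}

By Montel's theorem on omitted values, every subsequence of indices has a further subsequence along which
\begin{equation}\label{eq:sub}
\Phi_{n,k}\to\Phi_k\quad\text{locally uniformly in }\Omega_k\setminus\{0\},\qquad 0\le k\le p,
\end{equation}
where each $\Phi_k$ is holomorphic or identically $\infty$.

\subsection{Continuation across a cut}

\begin{lemma}\label{lem:glue}
Suppose that \eqref{eq:sub} holds along a subsequence, that $0\le k\le p-1$, and that $\Phi_k\not\equiv\infty$. Then $\Phi_{k+1}\not\equiv\infty$, and there are functions $S$, $D$, holomorphic in a neighborhood of $\Delta_k$, such that
\begin{equation}\label{eq:SD}
\Phi_k=S+Dw_k,\qquad \Phi_{k+1}=S-Dw_k .
\end{equation}
If $0\in\Delta_k$ and $\kappa\in\{k,k+1\}$, then $S(0)=-1$.
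\end{lemma}

\begin{proof}
Write $u_n,v_n,u,v,w,\widehat\nu_n$ for $\Phi_{n,k},\Phi_{n,k+1},\Phi_k,\Phi_{k+1},w_k,\widehat\nu_{n,k}$. Choose an open disk $V\supset\Delta_k$ that does not meet $\Delta_{k-1}\cup\Delta_{k+1}$ and has $0\notin V\setminus\Delta_k$. By the maximum principle, functions holomorphic in $V$ that converge locally uniformly in $V\setminus\Delta_k$ converge in all of $V$. In particular, their limit extends holomorphically to $V$.

The polynomial $P_{m,k}$ cancels in the product $f_{m,k}f_{m,k+1}$. Indeed, by \eqref{eq:H}, for all $m\ge p$,
\[
f_{m,k}\,f_{m,k+1}=E_m\,\widehat\nu_m,\qquad E_m:=c_{m,k}\,H_{m,k}\,\frac{P_{m,k+1}}{P_{m,k-1}},
\]
and $E_m$ is holomorphic and zero-free in $V$. By \eqref{eq:f} and \eqref{eq:comm}, the function $f_{m,k+1}-f_{m,k}\,\widehat\sigma_{m,k}$ is holomorphic in $V$. Since $\sigma_{n-p,k}=\sigma_{n+1,k}$, so is
\[
W_n:=f_{n-p,k}\,f_{n+1,k+1}-f_{n+1,k}\,f_{n-p,k+1}.
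\]
Put $\varepsilon:=\delta_{k,\kappa}+\delta_{k+1,\kappa}\in\{0,1\}$. The definition of $u_n,v_n$ and \eqref{eq:1+} give
\begin{alignat}{2}
A_n&:=u_nv_n\,\frac{\widehat\nu_{n+1}}{\widehat\nu_{n-p}}&&=a_n^2\,\frac{E_{n-p}}{E_{n+1}},\label{eq:A}\\
B_n&:=(1+u_n)(1+v_n)\,\frac{\widehat\nu_{n+1}}{\widehat\nu_{n}}&&=x^{\varepsilon}\,\frac{E_n}{E_{n+1}},\label{eq:B}\\
C_n&:=(u_n-v_n)\,\widehat\nu_{n+1}&&=a_n\,\frac{W_n}{E_{n+1}}.\label{eq:C}
\end{alignat}
The right sides show that $A_n$, $B_n$, $C_n$, $1/A_n$ and $x/B_n$ are holomorphic in $V$. Limits in $V\setminus\Delta_k$ are read from the left sides, where $\widehat\nu_m\to1/w$ by Corollary~\ref{cor:nu}.

Suppose that $v\equiv\infty$. If $u\equiv0$, then $xC_n/B_n\to-x/w$. Otherwise $u$ has no zeros, by Hurwitz's theorem, and
\[
B_n/A_n-1\to 1/u,\qquad C_n/A_n\to-1/(uw).
\]
In either case $w$ extends meromorphically to $V$. This is impossible, because $w^2$ has simple zeros in $V$. Hence $v\not\equiv\infty$.

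Now $B_n-A_n-1\to u+v$ and $C_n\to(u-v)/w$. Thus $S:=(u+v)/2$ and $D:=(u-v)/(2w)$ extend holomorphically to $V$, which is \eqref{eq:SD}. Finally, $B_n\to(1+S)^2-D^2w^2$ in $V$. If $0\in\Delta_k$ and $\varepsilon=1$, then $B_n$ and $w^2$ vanish at $0$, and so $S(0)=-1$.
\end{proof}

\subsection{Identification of the limit}

\begin{theorem}\label{thm:Phi}
For $0\le k\le p$, $\Phi_{n,k}\to-\varphi_k^{(l)}/\varphi^{(l)}_\kappa(0)$ locally uniformly in $\Omega_k$.
\end{theorem}

\begin{proof}
It suffices to prove this along any subsequence satisfying \eqref{eq:sub}. Outside a large fixed disk, the functions $1/(1+\Phi_{n,0})$ are holomorphic and equal $1$ at infinity, so they cannot tend to $0$ uniformly on its boundary. Hence $\Phi_0\not\equiv\infty$, and Lemma~\ref{lem:glue} applies successively to $k=0,\dots,p-1$. By the maximum principle, the convergence extends to $0$ whenever $0\in\Omega_k$. The same principle and \eqref{eq:inf} show that, at infinity, $\Phi_0=O(1/x)$ and $\Phi_k=O(x^{\delta_{k,l}})$ for $k\ge1$.

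The function equal to $w_k$ on $\RS_k$ and to $-w_k$ on $\RS_{k+1}$ is holomorphic on $\RS$ near the cut joining these sheets, branch points included. By \eqref{eq:SD}, the $\Phi_k$ are therefore the branches of a meromorphic function $\Phi$ on $\RS$. It vanishes at $\infty^{(0)}$, and its only possible pole is a simple one at $\infty^{(l)}$. Thus $\Phi/\varphi^{(l)}$ has no poles, and it is constant.

The constant is determined by $\Phi(0^{(\kappa)})=-1$. If $0\in\Omega_\kappa$, this holds because $\Phi_{n,\kappa}(0)=-1$ by \eqref{eq:1+}. Otherwise it is the last assertion of Lemma~\ref{lem:glue}.
\end{proof}

\section{Formulae for the limits}

\subsection{Proof of Theorem \ref{thm:1}}

\begin{proof}
By \eqref{eq:inf} and Theorem~\ref{thm:Phi}, integration over a large circle gives
\begin{equation}\label{eq:a}
a_n=\frac1{2\pi i}\oint\Phi_{n,0}(x)\,dx\longrightarrow-\frac{\omega_l}{\varphi_\kappa^{(l)}(0)}=:a^{(\rho)} .
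\end{equation}
Hence $1+\Phi_{n,k}\to1+a^{(\rho)}\omega_l^{-1}\varphi_k^{(l)}$ locally uniformly in $\Omega_k$. Since $\varphi^{(l)}$ is injective, this limit can vanish at $x\in\Omega_k$ only if $k=\kappa$ and $x=0$. Taking reciprocals in \eqref{eq:1+} proves 1) and 2). For $k=0$ the origin has to be removed only when $\kappa=0$, that is, when $\rho\equiv p\pmod{p+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

\begin{proof}
Statement 4) is \eqref{eq:a}. It shows that $a^{(\rho)}\ne0$, and 1) follows because $a_n>0$.

Let $\chi$ be a conformal mapping of $\RS$ onto $\overline\C$ with $\chi(x^{(0)})=x+O(1)$ at infinity; a coordinate of this kind is used for Angelesco systems in \cite{ADY}. The function $\omega_l/\varphi^{(l)}-\chi$ has no poles, so $\omega_l/\varphi^{(l)}=\chi-\chi(\infty^{(l)})$. Thus 4) becomes
\begin{equation}\label{eq:diff}
a^{(\rho)}=\chi\big(\infty^{(l(\rho))}\big)-\chi\big(0^{(\kappa(\rho))}\big).
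\end{equation}
The first term has period $p$ in $\rho$ and the second has period $p+1$. A sequence with either of these periods satisfies 3), and hence so does their difference.

Along the indices $\rho+m(p+1)$, $0\le m\le p-1$, the number $\kappa$ is fixed and $l$ takes each of its values once. Since $\chi$ is injective, \eqref{eq:diff} gives 2).

Along the indices $\rho+mp$, $0\le m\le p$, the number $l$ is fixed and $\kappa$ takes each of its values once. If no interval contains $0$, the points $0^{(0)},\dots,0^{(p)}$ are distinct, which gives the second part of 5). If $0\in\Delta_\kappa$, then $\kappa\le p-1$ and $0^{(\kappa)}=0^{(\kappa+1)}$. As $\kappa(\rho-p)=\kappa+1$ and $l(\rho-p)=l$, the first part follows too.
\end{proof}

\section{Appendix}

We prove Lemma~\ref{lem:weak}. The second step is the H\"older inequality argument from the simplified proofs of Rakhmanov's theorem \cite{MNT,Rak3}, and the third uses Szeg\H{o}'s relation between the interval and the circle \cite[Section 11.5]{Sze}.

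\begin{proof}[Proof of Lemma \ref{lem:weak}]
We may assume that $\Delta=[-1,1]$, $h_n\to1$ and $T_n>0$ on $\Delta$. It suffices to argue along a subsequence for which the normalized zero counting measures of the $T_n$ converge weakly. Let $\xi\in\mathbb R\setminus\Delta$ be a point in the support of their limit. Then, for each fixed $M$ and all large $n$, $T_n$ has a factor $U_n$ of degree $M$ such that $U_n(\tau)\to(\tau-\xi)^M$.

Through $\tau=\operatorname{Re}\zeta$ we regard functions and measures on $\Delta$ as conjugation invariant ones on the circle $|\zeta|=1$. The arcsine distribution becomes the normalized arc length $\mm$, and $\mu'$ will denote the derivative of $\mu$ with respect to $\mm$. Let $\phi_N$ be the orthonormal polynomial of degree $N$ for $\mu_n$ on the circle; it depends on $n$ and has real coefficients. We need two elementary facts \cite[Section 1.7]{Sim}: the polynomial $\phi_N^*(\zeta):=\zeta^N\phi_N(1/\zeta)$ has no zeros in $|\zeta|\le1$, and
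\begin{equation}\label{eq:BS}
\int R\,d\mu_n=\int\frac{R\,d\mm}{|\phi_N|^2}\qquad\text{for trigonometric polynomials $R$ of degree at most $N$.}
\end{equation}

\emph{Step 1.} Fix $j\ge0$, and put $N:=2r_n-j$ and $g_n:=T_n/|\phi_N|^2$. We claim that
\begin{equation}\label{eq:gn}
\int Fg_n\,d\mm\to\int F\,d\mu,\qquad F\in C(\Delta).
\end{equation}
By Weierstrass' theorem in the variable $1/(\tau-\xi)$, the functions $q(\tau)/(\tau-\xi)^M$, with $M$ arbitrary and $\deg q\le M-j-1$, are dense in $C(\Delta)$. Each of them is the uniform limit of $q/U_n=(qT_n/U_n)/T_n$, and $\deg(qT_n/U_n)\le N$. So every $F\in C(\Delta)$ is a uniform limit of functions $F_n=R_n/T_n$ with $\deg R_n\le N$. By \eqref{eq:BS},
\[
\int F_n\,g_n\,d\mm=\int F_n\,h_n\,d\mu\to\int F\,d\mu .
\]
The case $F=1$ shows that $\int g_n\,d\mm$ is bounded, and \eqref{eq:gn} follows.

\emph{Step 2.} Put $y_n:=\mu'/g_n$. The probability measure $|\phi_N|^2d\mu_n$ has derivative $h_ny_n$, so $\limsup\int y_n\,d\mm\le1$. For continuous $F\ge0$, H\"older's inequality gives
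\[
\Big(\int(F\mu')^{1/3}d\mm\Big)^3\le\Big(\int y_n^{1/2}d\mm\Big)^2\int Fg_n\,d\mm .
\]
By \eqref{eq:gn}, the left side is at most $L^2\int F\,d\mu$, where $L:=\liminf\int y_n^{1/2}d\mm$. Both sides of this last inequality are continuous in $F$ for the norm of $L^1(\mu)$, so it holds for all non-negative $F\in L^1(\mu)$. Take $F=0$ on an $\mm$-null set carrying the singular part of $\mu$, and $F=1/\mu'$ elsewhere. Since $\mu'>0$ a.e., we obtain $L\ge1$. Therefore $\int(y_n^{1/2}-1)^2d\mm\to0$, and $y_n\to1$ in $L^1(\mm)$. In particular, the probability measures $|\phi_N|^2d\mu_n$ tend to $\mm$ in total variation.

\emph{Step 3.} Now let $N:=2r_n$ and $b_n:=\phi_N/\phi_N^*$, so that $|b_n|=1$ on the circle. The function $G_n:=|\phi_{N-j}/\phi_N|^2$ is the quotient of the functions $y_n$ belonging to $j$ and to $0$, so it tends to $1$ in measure. Since $\int G_n\,d\mm=1$ by \eqref{eq:BS}, it tends to $1$ in $L^1(\mm)$. On the circle,
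\[
b_nG_n=\zeta^j\,\phi_{N-j}\,\phi_{N-j}^*\big/(\phi_N^*)^2 ,
\]
and the Fourier coefficients of this function with index less than $j$ vanish. As $j$ is arbitrary, every Fourier coefficient of $b_n$ tends to $0$. Hence $b_n\,d\mm\to0$ weakly.

The function $\operatorname{Re}(\zeta^{-r_n}\phi_N(\zeta))$ is a polynomial in $\tau$ of degree at most $r_n$. It is orthogonal with respect to $\mu_n$ to the polynomials of degree less than $r_n$, because $\phi_N$ is orthogonal to $\zeta,\dots,\zeta^{N-1}$. It is therefore a multiple of $q_n$, and its square is $\frac12(1+\operatorname{Re}b_n)|\phi_N|^2$. Thus the probability measure $q_n^2\,d\mu_n$ is proportional to $(1+\operatorname{Re}b_n)|\phi_N|^2d\mu_n$, which tends weakly to $\mm$ by Step~2 and the preceding paragraph.
\end{proof}

\end{document}
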